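\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\begin{document}

\title{A plane with only two injective geodesics from an ellipse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bangert and Suhr that some complete Riemannian
plane has exactly two injective geodesics. We cut an elliptical hole into the round
sphere and attach a cusp. The injective geodesics correspond to the two axes of the ellipse.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A geodesic $c\colon\R\to M$ of a complete Riemannian plane $M$ is called \emph{injective},
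respectively \emph{proper}, if it has this property as a map on all of $\R$. Thus a closed
geodesic is neither. As in \cite{BS,CD}, we use the following term.

\begin{definition}
If the geodesic $c$ is both injective and proper, the set $c(\R)$ is called an embedded
geodesic line.
\end{definition}

V.~Bangert \cite{Ba} showed that no complete Riemannian plane is without such a line.
V.~Bangert and S.~Suhr \cite[Theorem 1.4 and Proposition 1.6]{BS} found that there may be
as few as two. The purpose of this note is to give a simpler proof of their result.

\begin{thm}[Bangert--Suhr]\label{T}
The plane carries a complete smooth Riemannian metric that has, up to reparameterization,
exactly two injective geodesics. Both are proper, so the metric has exactly two embedded
geodesic lines.
\end{thm}

Our example is built from a curve on the unit sphere $S^2\subset\R^3$.

\begin{definition}
An oval is a curve $\Gamma\subset S^2\cap\{x_3>0\}$ whose image under the central projection
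$x\mapsto(x_1/x_3,x_2/x_3)$ is a smooth simple closed curve with nowhere vanishing curvature.
A double normal of $\Gamma$ is a great circle that meets $\Gamma$ orthogonally at two
distinct points.
\end{definition}

In Section \ref{sec2} we replace the interior of an oval by a cusp, and in Section
\ref{sec3} we obtain:

\begin{proposition}\label{P}
For every oval $\Gamma$ there is a complete Riemannian plane $(M,g)$ whose injective
geodesics are all proper and correspond, up to reparameterization, bijectively to the
double normals of $\Gamma$.
\end{proposition}

Theorem \ref{T} is the case of an ellipse.

Two ideas are taken from \cite{BS}: a contracting end turns back all geodesics except the
radial ones, and an injective geodesic cannot cross a round hemisphere twice
\cite[Lemma 3.4]{BS}. The difference lies in how the rotational symmetry is broken. Bangert
and Suhr perturb a surface of revolution, deflect its radial geodesics with the scattering
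construction of H.~Gluck and D.~Singer \cite{GS}, and control the other geodesics by limit
arguments. Here the end is attached along the normals of a non-circular curve. So nothing
has to be deflected, the metric is explicit, and one differential inequality controls all
geodesics in the end. No result of \cite{BS} or \cite{GS} is used.

All geodesics have unit speed.

\section{The metric $g$}\label{sec2}

Let $\Gamma$ be an oval, and let $D\subset S^2$ be the closed disc bounded by $\Gamma$ that
contains the hemisphere $H=S^2\cap\{x_3\le0\}$. Let $\nu$ be the unit normal of $\Gamma$ in
$S^2$ that points out of $D$. Central projection takes great circles to straight lines and
$\Gamma$ to a convex curve, and it preserves the order of contact. Hence:
\begin{itemize}
\item[(a)] The geodesic curvature $\kappa$ of $\Gamma$ with respect to $\nu$ is positive.
\item[(b)] A great circle $C\not\subset D$ meets $\Gamma$ at exactly two points,
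transversally, and $C\cap D$ is an arc joining them.
\end{itemize}

Parameterize $\Gamma$ by arclength, $t\mapsto\gamma(t)$, so that $\nu'=-\kappa\gamma'$. In
the Fermi coordinates $(r,t)\mapsto\cos r\,\gamma(t)+\sin r\,\nu(t)$ the round metric is
\[
dr^2+f_0^2\,dt^2,\qquad f_0(r,t)=\cos r-\kappa(t)\sin r .
\]
By (a) we can choose $\delta>0$ such that, for $|r|\le\delta$, these coordinates are valid,
$f_0>\frac12$ and $\partial_rf_0<0$. Let $\chi(r)$ be a smooth non-increasing function equal
to $1$ for $r\le\delta/2$ and to $0$ for $r\ge\delta$. On the half-cylinder
$E=[0,\infty)\times\Gamma$ we set
\begin{equation}\label{Eg}
g=dr^2+f^2\,dt^2,\qquad f=\chi f_0+(1-\chi)\,\tfrac12e^{-r}>0.
\end{equation}
Glue $E$ to the round disc $D$ along $\Gamma$. Since $f=f_0$ for $r\le\delta/2$, the result
is a smooth Riemannian plane $(M,g)$ in which a neighborhood of $D$ is an open subset of the
round sphere. It is complete because $r$, extended by $0$ on $D$, is proper and
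$1$-Lipschitz.

Everywhere on $E$ we have
\[
\partial_rf=\chi'\cdot\bigl(f_0-\tfrac12e^{-r}\bigr)+\chi\,\partial_rf_0
-(1-\chi)\,\tfrac12e^{-r}<0,
\]
and $\partial_rf/f=-1$ outside the compact set $\{r\le\delta\}$. So there is a constant $k>0$
such that
\begin{equation}\label{Ek}
\partial_rf/f\le-k\quad\text{on }E.
\end{equation}

\section{Injective $g$-geodesics}\label{sec3}

By the form of the metric \eqref{Eg}, the curves $s\mapsto(r_0+s,t_0)$, $s\ge0$, in $E$ are
geodesics. We call them \emph{radial rays}. They provide the lines that we are looking for.

\begin{lemma}\label{L1}
If $C$ is a double normal of $\Gamma$, then the arc $C\cap D$ and the radial rays issuing
from its endpoints form an embedded geodesic line $L_C$.
\end{lemma}

\begin{proof}
The three pieces are orthogonal to $\Gamma$, so they join to a geodesic. The two rays are
proper and disjoint, and they meet $D$ only at their initial points.
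\end{proof}

To show that there are no other injective geodesics we need one lemma about $E$ and one
about $D$.

\begin{lemma}\label{L2}
Every geodesic $c\colon[0,\infty)\to E$ is a radial ray.
\end{lemma}

\begin{proof}
Write $c(s)=(r(s),t(s))$, so that $\dot r^2+f^2\dot t^2=1$. The geodesic equation and
\eqref{Ek} give
\[
\ddot r=f\,\partial_rf\;\dot t^2=\frac{\partial_rf}{f}\,(1-\dot r^2)\le-k(1-\dot r^2)\le0 .
\]
A non-negative concave function on $[0,\infty)$ is non-decreasing. Therefore
$0\le\dot r\le\dot r(0)$, and so $\ddot r\le-k(1-\dot r(0)^2)$ on $[0,\infty)$. This is
compatible with $\dot r\ge0$ only if $\dot r(0)=1$, that is, $\dot c(0)=\partial_r$.
\end{proof}

\begin{lemma}\label{L3}
If $c\colon\R\to M$ is an injective geodesic, then $c^{-1}(D)$ is a compact interval, and $c$
maps it onto $C\cap D$ for some great circle $C\not\subset D$.
\end{lemma}

\begin{proof}
If $c$ missed $D$, Lemma \ref{L2} applied to both halves of $c$ would give
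$\dot c(0)=\partial_r=-\dot c(0)$. So $c^{-1}(D)$ has a component $J$. On a neighborhood of
$J$ the geodesic $c$ follows a great circle $C$, and $C\not\subset D$ because $c$ is not
periodic. By (b), $J$ is compact and $c(J)=C\cap D$.

Suppose $J'$ is a second component, with great circle $C'$. Then $C\cap C'$ contains a pair
of antipodal points, and one of them lies in $H\subset D$. This point belongs to both $c(J)$
and $c(J')$, which contradicts injectivity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Let $c$ be an injective geodesic. By Lemma \ref{L3} it consists of an arc $C\cap D$ and two
half-geodesics in $E$. These are radial rays by Lemma \ref{L2}. Hence $C$ is a double normal
and $c(\R)=L_C$. Conversely, by Lemma \ref{L1} every double normal $C$ yields an embedded
geodesic line $L_C$, and $L_C\cap D$ determines $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
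Let $A=\operatorname{diag}(1,2,-1)$ and
\[
\Gamma=\{x\in S^2\mid\langle Ax,x\rangle=0,\ x_3>0\}.
\]
This is an oval, since it projects to the ellipse $y_1^2+2y_2^2=1$. At $p\in\Gamma$ the
vector $Ap\neq0$ is tangent to $S^2$ and normal to $\Gamma$. So, for a two-dimensional linear
subspace $P\ni p$, the great circle $P\cap S^2$ is orthogonal to $\Gamma$ at $p$ if and only
if $Ap\in P$. Any two distinct points of $\Gamma$ are linearly independent. Hence $P\cap S^2$
is a double normal if and only if it meets $\Gamma$ twice and $AP\subset P$.

As $A$ has distinct eigenvalues, its only invariant planes are the three coordinate planes.
The planes $\{x_1=0\}$ and $\{x_2=0\}$ meet $\Gamma$ twice, while $\{x_3=0\}$ misses it. Thus
$\Gamma$ has exactly two double normals, and Proposition \ref{P} completes the proof.
\end{proof}

\section{Historical remarks and an open problem}\label{sec4}

Bangert and Suhr deduce Theorem \ref{T} from the following perturbation statement
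\cite[Proposition 1.6]{BS}. Our proof bypasses it. It too can be obtained by counting double
normals, as we show in the appendix.

\begin{proposition}[Bangert--Suhr]\label{PP}
In polar coordinates on $\R^2$ let $g_0=d\rho^2+F(\rho)^2d\theta^2$, where $F$ is smooth and
positive on $(0,\infty)$, $F(\rho)=\sin\rho$ for $\rho<\frac{3\pi}4$, $F'(\rho)<0$ for
$\rho>\frac\pi2$, and $F(\rho)\to0$ as $\rho\to\infty$. Then $g_0$ belongs to a smooth family
of metrics $g_\e$, $|\e|<\e_0$, that differ from $g_0$ only in
$\{\frac\pi2<\rho<\frac{3\pi}4,\ 0<\theta<\pi\}$ and that have, for $\e\neq0$, exactly two
injective geodesics up to reparameterization.
\end{proposition}

Double normals are a classical subject in convex geometry. A convex body in the Euclidean
plane has at least two, in the directions of its largest and smallest width, and N.~Kuiper
\cite{Ku} proved that a convex body in $\R^n$ has at least $n$. In view of Proposition
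\ref{P}, the following question is a Riemannian counterpart of the planar case.

\begin{question}
Must a complete Riemannian plane contain a second embedded geodesic line?
\end{question}

A positive answer is conjectured in \cite[Conjecture 1.5]{BS}. The present note does not
decide this.

\appendix
\section{Proof of Proposition \ref{PP}}

Identify $\{\rho\le\frac{3\pi}4\}$ isometrically with a cap of $S^2$ so that
$\{\rho\le\frac\pi2\}=H$. Let $B=\{\frac\pi2\le\rho\le\frac{3\pi}4\}$, and fix
$\frac\pi2<R<R'<R''<\frac{3\pi}4$. We take $|\e|$ sufficiently small throughout.

\medskip
\noindent Step 1: An oval with two double normals.

Set $h(\theta)=e^{-1/\sin\theta}$ on $(0,\pi)$ and $h=0$ on $[\pi,2\pi]$, and let
\[
\Gamma_\e=\{\rho=R+\e h(\theta)\}\subset\{\tfrac\pi2<\rho<R'\}.
\]
The circle $\Gamma_0$ is an oval, its Fermi coordinates are valid on a neighborhood of the
compact band $B$, and its normals cross $B$ transversally to the circles
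$\rho=\mathrm{const}$. These conditions are open, so they hold for $\Gamma_\e$. Thus $B$ is
foliated by great circle arcs normal to $\Gamma_\e$ that join its two boundary circles, and
the signed distance $u_\e\colon B\to\R$ from $\Gamma_\e$, with $u_0=\rho-R$, is smooth in all
variables. For $\theta\in[\pi,2\pi]$ we have $h(\theta)=h'(\theta)=0$. So the meridian of $B$
at such a $\theta$ is a leaf, and $u_\e=\rho-R$ on it.

Let $D$ be the disc associated with $\Gamma_\e$, and let $C$ be a double normal. The arc
$C\cap D$ consists of a half great circle in $H$ and two pieces of leaves attached to its
endpoints. These endpoints are antipodal, so one of them has $\theta\in[\pi,2\pi]$, and the
leaf through it is a meridian. Hence $C$ consists of two opposite meridians, at angles
$\theta_0\in[0,\pi)$ and $\theta_0+\pi$. Such a great circle is a double normal if and only if
$\e h'(\theta_0)=0$. For $\e\ne0$ there are therefore exactly two double normals, given by
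$\theta_0\in\{0,\frac\pi2\}$.

\medskip
\noindent Step 2: The metrics $g_\e$.

We use the familiar device of turning a function without critical points into a distance
function by a conformal change, compare \cite[Section 2]{GGP}. Let $\lambda(\rho)$ be smooth,
equal to $1$ for $\rho\le R'$ and to $0$ for $\rho\ge R''$. On $\{\rho\ge\frac\pi2\}$ put
\[
r_\e=\lambda u_\e+(1-\lambda)(\rho-R),\qquad g_\e=|dr_\e|_{g_0}^2\;g_0 .
\]
We have $r_\e=\rho-R$ if $\e=0$ or $\rho\ge R''$. So $\partial_\rho r_\e>0$ by compactness,
and $g_\e$ is a metric. The conformal factor equals $1$ if $\e=0$, if $\rho\notin(R',R'')$,
or if $\theta\in[\pi,2\pi]$. Extending $g_\e$ by $g_0$ on $H$, we get a smooth family of
complete metrics that are round near $D$ and differ from $g_0$ only in the prescribed set.

The closure of $\R^2\setminus D$ is $E=\{r_\e\ge0\}$. Since $|dr_\e|_{g_\e}=1$, the
$g_\e$-gradient flow of $r=r_\e$ identifies $E$ with $[0,\infty)\times\Gamma_\e$ in such a way
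that $g_\e=dr^2+f^2dt^2$ for some $f>0$. The function $\partial_rf/f=\Delta_{g_\e}r_\e$ equals
$F'/F$ if $\e=0$ or $\rho\ge R''$. Since $R>\frac\pi2$, compactness shows that it is negative
on all of $E$.

\medskip
\noindent Step 3: The injective $g_\e$-geodesics.

In Section \ref{sec3} the particular choice of $f$ entered only through Lemma \ref{L2}, so it
remains to check that lemma. Along a geodesic $c\colon[0,\infty)\to E$ the function $r$ is
still concave and non-decreasing. If it is bounded, then \eqref{Ek} holds along $c$ for some
$k>0$, and the proof applies unchanged. Otherwise $c$ eventually stays in $\{\rho>R''\}$, where
Clairaut's integral $F^2\dot\theta$ is constant. This constant is zero, because
$|F^2\dot\theta|\le F\to0$. So $\dot r=1$ eventually, and concavity gives $\dot r(0)=1$.

Consequently the injective $g_\e$-geodesics correspond to the double normals of $\Gamma_\e$,
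and by Step 1 there are exactly two of them if $\e\neq0$. \qed

\end{document}
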